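\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ee}{\varepsilon}
\newcommand{\td}[1]{\widetilde{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Rationally Convex Immersions]{A Short Proof of the Characterization of Rationally Convex Immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mitrea showed that a compact, locally polynomially convex, totally real immersion in $\C^n$ with finitely many self-intersections is rationally convex exactly when it is isotropic for suitable degenerate K\"ahler forms. We give a short proof whose only deep ingredient is H\"ormander's $L^2$ theorem. Instead of perturbing the form to make its periods rational, we add up local exponentials and align their arguments by the pigeonhole principle.
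\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

This paper gives a simpler proof of the following result of Mitrea \cite[Theorem 1.1]{Mi}.

\begin{theorem}\label{th1}
Let $\iota:\Sigma\to\C^n$ be a smooth totally real immersion of a compact manifold of dimension $m$, $1\le m\le n$, possibly with boundary. Assume that $S=\iota(\Sigma)$ is a submanifold away from points $p_1,\dots,p_N$, at each of which finitely many branches meet, and that $S$ is locally polynomially convex. The following two conditions are equivalent.
\begin{enumerate}[(i)]
\item $S$ is rationally convex.
\item Each $p_j$ has a contractible neighborhood $W_j$ in $S$ so that the following holds. Given any neighborhood $\Omega$ of $S$, one can find neighborhoods $U_j\subset V_j$ of $p_j$ in $\C^n$, the sets $\overline{V_j}$ being pairwise disjoint, and a smooth plurisubharmonic function $\varphi$ on $\C^n$ with
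\begin{enumerate}[(a)]
\item $U_j\cap S=W_j$ for all $j$;
\item $\bigcup_j V_j\Subset\Omega$;
\item $dd^c\varphi=0$ on $\bigcup_j U_j$;
\item $\varphi$ strictly plurisubharmonic outside $\bigcup_j\overline{V_j}$;
\item $\iota^*dd^c\varphi=0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For embeddings this is the theorem of Duval and Sibony \cite{DS}, which extends Duval's work on surfaces \cite{Du1}. Gayet \cite{Ga} proved the rational convexity of Lagrangian immersions with transverse double points, and Duval and Gayet \cite{DG} allowed certain tangencies. Boudreaux and Shafikov \cite{BS} treated a class of totally real sets.

The proofs of rational convexity in \cite{DS,Ga,Mi} have a common plan. One chooses a basis of $H_1(S,\Z)$, perturbs $\varphi$ until $\iota^*d^c\varphi$ has rational periods, and passes to a multiple of $\varphi$. This yields a global, almost holomorphic function $h$ with $|h|=e^\varphi$ on $S$. One then needs $\varphi-\log|h|$ to grow quadratically off $S$. In \cite{Mi} the argument is completed by quoting a lemma of Gayet \cite[Lemme 1]{Ga} and a plurisubharmonic defining function from \cite{FS,SS}.

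Two observations let us do without most of this.

First, no global $h$ is needed. We use sums $\sum_\nu\chi_\nu e^{kF_\nu}$, where $\{\chi_\nu\}$ is a partition of unity and the $F_\nu$ are \emph{local} almost holomorphic functions with real part $\varphi$ on $S$. Each term is separately close to an entire function. On $S$ the $F_\nu$ differ by finitely many imaginary constants, so for infinitely many $k$ the terms point in nearly the same direction and cannot cancel. Homology and the perturbation of periods disappear.

Second, the weight can be given a corner along $S$, so that it grows linearly. Linear growth absorbs all second order errors. No Hessian has to be compared with another, and lower dimensions and boundary points need no separate treatment.

The remaining ingredients have known sources, although we prove them here. Lemma~\ref{lem:ext} is the almost holomorphic extension of H\"ormander and Wermer \cite{HW}, obtained from a classical Taylor formula (cf.\ \cite{Tr}). Lemma~\ref{lem:q} flattens a potential by a convex function, as is done in \cite{Ga,Mi}, and Lemma~\ref{lem:psi} is a form of \cite[Theorem 2.1]{DS}. The use of the $L^2$ estimate in Lemma~\ref{lem:L2} follows \cite{Ga}, and that of polynomial convexity at the $p_j$ goes back to \cite{FS,Ga,SS}. Plurisubharmonic functions comparable to the distance to a totally real manifold appear in \cite{Du2}. Auroux, Gayet and Mohsen \cite{AGM} sum peak sections with aligned arguments along an isotropic submanifold of a compact symplectic manifold.

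Section~\ref{sec:2} contains the two constructions common to both implications. We prove $(i)\Rightarrow(ii)$ in Section~\ref{sec:3} and $(ii)\Rightarrow(i)$ in Section~\ref{sec:4}. Section~\ref{sec:5} illustrates the two observations.

\section{Preliminaries}\label{sec:2}

Smooth means $C^\infty$, neighborhoods are open, and $B(p,t)$ is the open ball with center $p$ and radius $t$. We write
\[
P=\{p_1,\dots,p_N\},\qquad M=S\setminus P,\qquad B_t=\bigcup_j B(p_j,t).
\]
Thus $M$ is a totally real submanifold, possibly with boundary, and a smooth form $\alpha$ satisfies $\iota^*\alpha=0$ if and only if its pullback $\alpha|_M$ to $M$ vanishes. As in \cite{Mi}, the branches at $p_j$ meet only at $p_j$. In a chart of a branch centered at $p_j$, the function $|z-p_j|^2$ increases along rays near the origin. Hence $S\cap B(p_j,t)$ is contractible for small $t$. We put $d^c=i(\db-\partial)$, so that for real functions $u,\mu$ the equations $\db(u+i\mu)=0$ and $d\mu=d^cu$ are equivalent at each point.

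A compact set $X$ is \emph{rationally convex} if and only if for every $a\notin X$ some polynomial vanishes at $a$ and nowhere on $X$ (see \cite{St}). \emph{Local polynomial convexity} of $S$ means that $S\cap\overline{B(p,t)}$ is polynomially convex for each $p\in S$ and all small $t$.

Fix a smooth convex function $\gamma\ge0$ on $\R$ with zero set $(-\infty,1]$. A polynomially convex compact set $X$ is the zero set of a smooth plurisubharmonic function $v\geq 0$ on $\C^n$. Indeed, cover $\C^n\setminus X$ by countably many sets $\{|Q_\nu|>1\}$, where the $Q_\nu$ are polynomials with $|Q_\nu|\le1$ on $X$, and take $v=\sum c_\nu\gamma(|Q_\nu|^2)$ with $c_\nu>0$ decreasing fast enough.

We use H\"ormander's theorem \cite[Theorem 4.4.2]{Ho} in the following form. If $\Psi$ is plurisubharmonic on $\C^n$, and $\beta$ is a smooth $\db$-closed $(0,1)$-form with $\int|\beta|^2e^{-\Psi}<\infty$, then $\db u=\beta$ has a smooth solution with
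\begin{equation}\label{eq:hor}
\int_{\C^n}|u|^2e^{-\Psi}(1+|z|^2)^{-2}\le\int_{\C^n}|\beta|^2e^{-\Psi}.
\end{equation}
We also use the elementary inequality (see \cite{HW})
\begin{equation}\label{eq:bm}
|u(x)|\le C_n\Big(t^{-n}\|u\|_{L^2(B(x,t))}+t\sup_{B(x,t)}|\db u|\Big),
\end{equation}
valid for smooth $u$. For $t=1$ it follows from the Bochner--Martinelli formula applied to $u$ times a cutoff function, and the general case follows by scaling.

\begin{lemma}\label{lem:ext}
There is a smooth map $g:\C^n\setminus P\to\C^n$ with bounded support, vanishing on $M$, with the following properties.
\begin{enumerate}[(a)]
\item $|g|^2$ is strictly plurisubharmonic at each point of $M$.
\item Let $u$ be smooth on an open set $O$ and holomorphic near $P\cap O$. There is a smooth function $\td u$ on $O$, equal to $u$ on $S\cap O$ and outside $\supp\db u$, such that near each point of $M\cap O$
\[
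|\db\td u|\le C|g|^{n+2},\qquad |\td u-u|\le C|g|\big(|\db u|+|g|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Near $x\in M$ choose real functions $y_1,\dots,y_{2n-m}$ that vanish on $M$ and whose differentials cut out $T_xM$. If all $\db y_k$ annihilate a vector $\xi$ at $x$, then $\xi,i\xi\in T_xM$, so $\xi=0$. Hence the $\db y_k$ span the $(0,1)$-forms near $x$. Write $d\bar z_l=\sum_k c_{lk}\db y_k$ with smooth coefficients and put $g_l=\sum_k c_{lk}y_k$. Then
\[
g_l=0,\qquad \db g_l=d\bar z_l\qquad\text{at the points of }M.
\]
These conditions survive patching by a partition of unity on $\C^n\setminus P$, with the zero map used on $\C^n\setminus S$. This defines $g$. On $M$ the Levi form of $|g|^2$ is $\sum_l(|\partial g_l(\xi)|^2+|\db g_l(\xi)|^2)\ge|\xi|^2$, which gives (a).

On a neighborhood $D$ of $M$ the forms $\db g_l$ are a frame. The dual $(0,1)$-vector fields $L_l$ commute, because their brackets are of type $(0,1)$ and annihilate $g$. Let $\kappa$ be smooth on $\C^n\setminus P$, supported in $D$ and equal to $1$ near $M$. Set
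\[
\td u=u+\kappa\sum_{1\le|\alpha|\le n+2}\frac{(-g)^\alpha}{\alpha!}\,L^\alpha u .
\]
The added term vanishes on $M$ and outside $\supp\db u$, in particular near $P$. It clearly obeys the second inequality. Near $M$ the sum for $L_l\td u$ telescopes to
\[
L_l\td u=\sum_{|\alpha|=n+2}\frac{(-g)^\alpha}{\alpha!}\,L^\alpha L_lu,
\]
which gives the first.
\end{proof}

The map $g$ is fixed from now on. So is a number $r>0$ for which the balls $\overline{B(p_j,3r)}$ are pairwise disjoint; further smallness conditions on $r$ are stated where needed.

\begin{lemma}\label{lem:q}
There are a neighborhood $\Omega_0$ of $S$ and a smooth, compactly supported function $q:\C^n\to\R$ such that
\begin{enumerate}[(a)]
\item $q$ is constant on $\Omega_0\cap B_{r/2}$, and $\iota^*d^cq=0$;
\item $q\le0$ on $S$, and $q\ge0$ on a neighborhood of $\C^n\setminus B_r$;
\item if $\varphi$ is smooth and plurisubharmonic on $\C^n$, strictly so outside $\Omega_0$, then for small $\ee>0$ the function $\varphi+\ee q$ is plurisubharmonic, strictly so outside $B_r$ and wherever $\varphi$ is.
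\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau\ge0$ be smooth, compactly supported in $B_r$ and equal to $1$ on $B_{r/2}$. On $S$ we have $\db\td\tau=0$ and $\im\td\tau=0$, so $\iota^*d^c\re\td\tau=\iota^*d\im\td\tau=0$. For small $c>0$ the function
\[
w=|g|^2-c\re\td\tau
\]
is strictly plurisubharmonic along the compact set $S\setminus B_{r/4}$. Choose a neighborhood $\Omega_1$ of $S$ such that $w$ is strictly plurisubharmonic and $|g|^2<c/2$ on $\Omega_1\setminus B_{r/4}$.

Let $\theta$ be smooth and convex, constant on $(-\infty,-c/2]$, with $\theta(t)=t$ for $t\ge0$. Then $\theta(w)$ is constant on $\Omega_1\cap(B_{r/2}\setminus B_{r/4})$, and we redefine it on $\Omega_1\cap B_{r/4}$ to be this constant. The result is smooth and plurisubharmonic on $\Omega_1$. It equals $w=|g|^2$ outside $\supp\tau$. Multiply it by a nonnegative cutoff function, compactly supported in $\Omega_1$ and equal to $1$ on a thin neighborhood $\Omega_0$ of $S$, and call the product $q$.

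Since $w\le0$ on $M$ and $d^cw|_M=0$, we have (a) and (b). On $\Omega_0$ the function $q$ is plurisubharmonic, strictly so outside $B_r$. On the compact set $\supp q\setminus\Omega_0$ the Levi form of $\varphi$ has a positive lower bound. This gives (c).
\end{proof}

\section{The Necessary Condition for Rational Convexity}\label{sec:3}

Local polynomial convexity plays no part in this section.

\begin{proposition}\label{prp:1}
If $S$ is rationally convex, then condition $(ii)$ of Theorem~\ref{th1} holds.
\end{proposition}

\begin{lemma}\label{lem:psi}
If $S$ is rationally convex and $G$ is a neighborhood of $S$, there is a smooth plurisubharmonic function $\psi$ on $\C^n$ that is pluriharmonic near $S$ and strictly plurisubharmonic outside $G$.
\end{lemma}

\begin{proof}
Smoothing $\log|\zeta|$ by a radial kernel gives a smooth subharmonic function $\ell$ on $\C$ with $\ell(\zeta)=\log|\zeta|$ for $|\zeta|\ge1$ and $\Delta\ell(0)>0$. For $a\notin S$ choose a polynomial $Q_0$ with $Q_0(a)=0$ and $|Q_0|>1$ on $S$. For small $t>0$ the polynomials $Q_l=Q_0+t(z_l-a_l)$, $1\le l\le n$, have the same two properties. The differentials of $Q_0,\dots,Q_n$ span the $(1,0)$-forms. So $\psi_a=\sum_{l=0}^n\ell(Q_l)$ is plurisubharmonic, strictly so near $a$, and pluriharmonic near $S$.

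Let $S\subset B(0,R)$. A finite sum of functions $\psi_a$ is strictly plurisubharmonic on the compact set $\overline{B(0,R)}\setminus G$. Adding $\gamma(|z|^2/R^2)$ to this sum gives $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:1}]
Take $r$ so small that $S\cap B(p_j,t)$ is contractible for $t\le2r$, and put $W_j=S\cap B(p_j,r/2)$. Let $q$ and $\Omega_0$ be as in Lemma~\ref{lem:q}. Given $\Omega$, choose $0<\eta<r$ such that the $\eta$-neighborhood $G$ of $S$ is relatively compact in $\Omega\cap\Omega_0$. Let $\psi$ be given by Lemma~\ref{lem:psi}, and let $G'\subset G$ be a neighborhood of $S$ on which it is pluriharmonic.

For small $\ee>0$ the function $\varphi=\psi+\ee q$ is plurisubharmonic, and strictly so outside $G\cap B_r$. It is pluriharmonic on $G'\cap B_{r/2}$, and $\iota^*dd^c\varphi=\ee\, d\iota^*d^cq=0$.

Let $U_j$ be the component of $G'\cap B(p_j,r/2)$ containing $W_j$, and let $V_j$ be the $\eta$-neighborhood of $S\cap B(p_j,2r)$. Both are connected, $U_j\cap S=W_j$, and
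\[
U_j\subset G\cap B(p_j,r)\subset V_j\subset G\cap B(p_j,3r).
\]
All the requirements of $(ii)$ follow.
\end{proof}

\section{The Sufficient Condition for Rational Convexity}\label{sec:4}

\begin{proposition}\label{prp:2}
If $S$ is locally polynomially convex and satisfies condition $(ii)$ of Theorem~\ref{th1}, then $S$ is rationally convex.
\end{proposition}

The next lemma turns almost holomorphic functions into entire ones. Constants denoted by $C$ may change from line to line, but never depend on $k$.

\begin{lemma}\label{lem:L2}
Let $\Phi$ be a locally Lipschitz plurisubharmonic function on $\C^n$, and let $a\in\C^n$. Let $s_k$, $k\ge1$, be smooth functions supported in a fixed compact subset of $\C^n\setminus\{a\}$, with
\begin{equation}\label{eq:small}
|\db s_k|\le Ck^{-n-1}e^{k\Phi}.
\end{equation}
Then there are entire functions $f_k$ with $f_k(a)=0$ and $|f_k-s_k|\le Ck^{-1}e^{k\Phi}$ on $S$.
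\end{lemma}

\begin{proof}
Apply \eqref{eq:hor} with $\Psi=2k\Phi+2n\log|z-a|$. We get $u_k$ with $\db u_k=\db s_k$ and
\[
\int_{\C^n}\frac{|u_k|^2e^{-2k\Phi}}{|z-a|^{2n}(1+|z|^2)^2}\le Ck^{-2n-2}.
\]
Since $|z-a|^{-2n}$ is not integrable at $a$, we have $u_k(a)=0$. So $f_k=s_k-u_k$ is entire and vanishes at $a$. For $x\in S$ we have $|k\Phi-k\Phi(x)|\le C$ on $B(x,1/k)$, and \eqref{eq:bm} with $t=1/k$ gives
\[
|u_k(x)|\le C\big(k^n\cdot k^{-n-1}+k^{-1}\cdot k^{-n-1}\big)e^{k\Phi(x)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:2}]
Take $r$ so small that each $K_j=S\cap\overline{B(p_j,2r)}$ is polynomially convex and contained in $W_j$. Put $K=\bigcup_jK_j$. Let $q$ and $\Omega_0$ be as in Lemma~\ref{lem:q}, and let $\varphi$ and $U_j$ be given by $(ii)$ for $\Omega=\Omega_0$. Fix $a\notin S$. We look for a polynomial that vanishes at $a$ and nowhere on $S$.

\medskip
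\noindent\textit{Step 1: a weight with a corner along $S$.} We construct a locally Lipschitz plurisubharmonic function $\Phi=\varphi+\rho$ on $\C^n$ such that, for some $\delta>0$,
\begin{equation}\label{eq:rho}
\rho\ge0,\qquad\{\rho=0\}=S,\qquad\rho\ge\delta|g|\ \text{ outside }B_{2r}.
\end{equation}
By Lemma~\ref{lem:q}, for small $\ee>0$ the function $\varphi_1=\max(\varphi,\varphi+\ee q)$ is plurisubharmonic and equals $\varphi$ on $S$. Near each point of $\C^n\setminus B_r$ it equals $\varphi+\ee q$, so it is smooth and strictly plurisubharmonic there.

Since the $K_j$ are polynomially convex, there is a smooth plurisubharmonic function $v\ge0$ on $B_{2r}$ with zero set $S\cap B_{2r}$. Let $b\ge0$ be a smooth function on $\C^n$ with zero set $S$, constant outside a ball. Let $0\le\lambda\le1$ be smooth, compactly supported in $B_{2r}$ and equal to $1$ on $B_r$. For $\xi\in\C^n$ with $|\xi|\le1$, put
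\[
\sigma_\xi=\lambda v+(1-\lambda)\big(b+\re\langle g,\xi\rangle\big).
\]
These smooth functions are plurisubharmonic on $B_r$, constant outside a fixed ball, and uniformly bounded in $C^2$. Hence, for one small $\delta>0$, all the functions $\varphi_1+\delta\sigma_\xi$ are plurisubharmonic. Their maximum
\[
\Phi=\varphi_1+\delta\lambda v+\delta(1-\lambda)(b+|g|)
\]
is locally Lipschitz and plurisubharmonic, and $\rho=\Phi-\varphi$ satisfies \eqref{eq:rho}.

\medskip
\noindent\textit{Step 2: local exponentials.} We cover $S$ by finitely many open sets $O_\nu\not\ni a$ carrying smooth functions $F_\nu$ such that
\begin{gather}
\re F_\nu=\varphi\ \text{ on }S\cap O_\nu,\qquad (d\im F_\nu-d^c\varphi)|_{M\cap O_\nu}=0,\label{eq:F1}\\
\re F_\nu\le\varphi+\rho/2,\qquad|\db F_\nu|\le C\rho^{n+2}\quad\text{on }O_\nu.\label{eq:F2}
\end{gather}

For $1\le j\le N$, the function $\varphi$ is pluriharmonic on $U_j$, and $K_j$ lies in the contractible set $W_j\subset U_j$. By the monodromy theorem, $\varphi$ is the real part of a holomorphic function $F_j$ on a neighborhood $O_j$ of $K_j$. This gives \eqref{eq:F1} and \eqref{eq:F2}. Shrink $O_j$ so that $a\notin O_j$ and $O_j\cap K=K_j$.

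Now let $x\in S\setminus K$. The form $d^c\varphi|_M$ is closed, so there is a smooth real function $\mu$ near $x$ in $\C^n$ with $(d\mu-d^c\varphi)|_M=0$. Adding to $\mu$ a function that vanishes on $M$, we arrange that $d\mu=d^c\varphi$ on all of $T_x\C^n$. Then $u=\varphi+i\mu$ satisfies $\db u(x)=0$. Put $F=\td u$, which satisfies \eqref{eq:F1}. By Lemma~\ref{lem:ext}, on a small ball around $x$ that misses $a$ and $\overline{B_{2r}}$, we have $|F-u|\le\delta|g|/2$ and $|\db F|\le C|g|^{n+2}$. With \eqref{eq:rho} this gives \eqref{eq:F2}. Finitely many such balls complete the cover.

Choose smooth functions $\chi_\nu\ge0$, compactly supported in $O_\nu$, with $\sum\chi_\nu=1$ near $S$. Only $O_j$ meets $K_j$, so every $\chi_\nu$ is locally constant near $K$. Lemma~\ref{lem:ext} therefore provides $\td\chi_\nu$, supported in $\supp\chi_\nu$. We have
\[
|\db\td\chi_\nu|\le C\rho^{n+2}.
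\]
By compactness it suffices to check this locally. Near $K$ the left side vanishes, near a point of $S\setminus K$ it is $O(|g|^{n+2})$, and off $S$ we have $\rho>0$. Define
\[
s_k=\sum_\nu\td\chi_\nu\,e^{kF_\nu}.
\]
By \eqref{eq:F2} and the boundedness of $t^{n+2}e^{-t/2}$ for $t\geq0$,
\[
|\db s_k|\,e^{-k\Phi}\le Ck\rho^{n+2}e^{-k\rho/2}\le Ck^{-n-1}.
\]
Thus \eqref{eq:small} holds, and Lemma~\ref{lem:L2} gives entire functions $f_k$ with
\begin{equation}\label{eq:fk}
f_k(a)=0,\qquad|f_k-s_k|\le Ck^{-1}e^{k\varphi}\ \text{ on }S.
\end{equation}

\medskip
\noindent\textit{Step 3: the choice of $k$.} For $\nu\ne\nu'$ the set $S\cap O_\nu\cap O_{\nu'}$ lies in $M$. On it, by \eqref{eq:F1}, the difference $F_\nu-F_{\nu'}$ is purely imaginary and locally constant. So it takes finitely many values on the compact set $S\cap\supp\chi_\nu\cap\supp\chi_{\nu'}$. Let $it_1,\dots,it_L$ be all the values arising in this way.

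By the pigeonhole principle, the powers of the point $(e^{it_1},\dots,e^{it_L})$ return infinitely often to every neighborhood of the identity of the torus. Hence there are arbitrarily large $k$ with $\cos kt_l\ge1/2$ for all $l$. Take such a $k$. Given $x\in S$, choose $\nu'$ with $\chi_{\nu'}(x)>0$. At $x$ we have
\[
|s_k|\,e^{-k\varphi}\ge\re\big(s_ke^{-kF_{\nu'}}\big)=\sum_\nu\chi_\nu\re e^{k(F_\nu-F_{\nu'})}\ge\frac12 .
\]
If $k$ is also large, \eqref{eq:fk} shows that $f_k$ has no zero on $S$. A Taylor polynomial of $f_k$ at $a$ of high degree then vanishes at $a$ and nowhere on $S$.
\end{proof}

Propositions~\ref{prp:1} and~\ref{prp:2} together prove Theorem~\ref{th1}.

\begin{remark}
The branches at the points $p_j$ were not used in this section or in Lemmas~\ref{lem:ext} and~\ref{lem:q}. So Proposition~\ref{prp:2} holds for any compact, locally polynomially convex set that is a totally real submanifold $M$ outside a finite set, with (e) read as $dd^c\varphi|_M=0$.
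\end{remark}

\section{Examples}\label{sec:5}

\subsection{A Torus with Incommensurable Periods}
Let $S=\{|z_1|=1,\ |z_2|=t\}\subset\C^2$ with $t^2$ irrational, and let $\varphi=|z|^2$. The form $\iota^*d^c\varphi$ has periods $4\pi$ and $4\pi t^2$. No nonzero multiple of it has all its periods in $2\pi\Z$, so a proof based on a global function $h$ must first alter these periods. In Step~2 we may take $\im F_\nu$ to be, on $S$, local branches of $2\arg z_1+2t^2\arg z_2$. Step~3 then amounts to choosing $k$ with $2kt^2$ close to an integer.

\subsection{A Segment for which First Order Contact Gives No Inequality}
Write $z_l=x_l+iy_l$. Let $S=[-1,1]\times\{0\}\subset\C^2$ and $\varphi=y_1^2+2x_2^2-y_2^2$. This function is strictly plurisubharmonic and vanishes on $S$ together with its differential. The holomorphic function $F=0$ therefore satisfies \eqref{eq:F1}, yet $\re F\le\varphi$ fails along the $y_2$-axis. Near $S$ we may take $g=(\bar z_1-z_1,\bar z_2)$. Since $|g|\ge|y_2|$, the inequality $\re F\le\varphi+\delta|g|/2$ does hold near $S$, however small $\delta>0$ is.

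\end{document}
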